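\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\st}[1]{\par\medskip\textbf{#1:}}
\newcommand{\pf}[1]{\par\medskip\textit{#1}:}

\title[Degree Spectra of Abelian Groups]{Torsion-Free Abelian Groups are Universal for Degree Spectra after Exactly One Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the degree spectra of countable torsion-free abelian groups. In particular, for every countable structure $\mathcal A$ there is such a group which has a $Y$-computable copy iff $\mathcal A$ has a $Y'$-computable copy. The jump cannot be removed: we give a graph whose spectrum is not that of any abelian group, torsion-free or otherwise. We also show that the index set of completely decomposable groups is $\Pi^0_6$-complete, so the $\Sigma^0_7$ bound of Downey and Melnikov is not sharp.
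\end{abstract}

\maketitle

\section{Introduction}

A countable group may have no computable presentation and still be presentable from a rather weak oracle. To ask how hard the group is to present is to ask which oracles suffice.

\st{Definition 1.1} The \textit{degree spectrum} $\Sp(\mathcal A)$ of a countable structure $\mathcal A$ is the set of Turing degrees that compute a copy of $\mathcal A$.
\medskip

A class of structures is \textit{universal} if every spectrum occurs in it. Hirschfeldt, Khoussainov, Shore, and Slinko~\cite{HKSS} proved that graphs, integral domains, and 2-step nilpotent groups are universal. By work of Richter~\cite{Richter}, linear orders and Boolean algebras are not. Marker and Miller~\cite{MM} showed that the spectra of differentially closed fields of characteristic $0$ are the preimages of spectra of graphs under the jump.

For abelian groups, progress has come through particular examples. Melnikov (\cite{Mel09}, \cite{Mel17}) realized the nonlow degrees by a torsion-free group, and later the nonlow$_\beta$ degrees for odd computable ordinals $\beta$. Paolini and Shelah~\cite{PS} and Laskowski and Ulrich~\cite{LU} proved that torsion-free abelian groups are Borel complete. Building on this, Crittenden and Harrison-Trainor~\cite{CHT} recently realized the nonzero degrees, answering a question of Downey and Goncharov. We know of no earlier example of a spectrum that abelian groups fail to realize.

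We will determine all the spectra of torsion-free abelian groups. The description involves no algebra.

\st{Definition 1.2} A \textit{labelled structure} $(M,S)$ is a countably infinite set $M$ with finitely many binary relations, together with a label $S(u)\subseteq\omega$ for each $u\in M$. A set $Y$ \textit{presents $(M,S)$ in the limit} if $M$ can be listed without repetition as $u_0,u_1,\dots$ so that
\begin{itemize}
\item each relation $\{(i,j):R(u_i,u_j)\}$ is $Y'$-computable, and
\item there is a $Y'$-computable function $h$ with $S(u_i)=W^Y_{h(i)}$ for all $i$.
\end{itemize}
The degrees of such sets $Y$ form the \textit{limit spectrum} of $(M,S)$.
\medskip

A second way to measure a class of groups is by the difficulty of recognizing its members. Riggs~\cite{Riggs} proved that having a nontrivial direct decomposition is a $\Sigma^1_1$-complete property of computable torsion-free abelian groups. The following related property is much simpler.

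\st{Definition 1.3} A torsion-free abelian group is \textit{completely decomposable} if it is a direct sum of groups of rank 1.
\medskip

Downey and Melnikov~\cite{DM} showed that this property is $\Sigma^0_7$, and Riggs records it as open whether their bound is sharp.

After some background, we will build a group whose basis can be recognized with one jump. We will then show that:
\medskip

1) a set of degrees is the spectrum of a torsion-free abelian group iff it is the limit spectrum of a labelled structure (Theorem 5.2),

2) for every countable structure $\mathcal A$, the set $\{\mathbf d:\mathbf d'\in\Sp(\mathcal A)\}$ is the spectrum of a torsion-free abelian group (Corollary 5.3),

3) there is a graph whose spectrum is not the spectrum of any abelian group (Theorem 6.4), and

4) the index set of completely decomposable groups is $\Pi^0_6$-complete (Theorem 7.2).
\medskip

The third result covers torsion and mixed groups as well, although we do not characterize their spectra.

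\section{Some Computability Background}

All structures are countable and have computable languages. We write $W_e^Y$ for the $e$th set c.e.\ in $Y$, $\Phi_e$ for the $e$th Turing functional, and $Y'$ for the jump of $Y$. Finite objects are identified with their codes. A set is \textit{arithmetical in} $Y$ if some finite jump of $Y$ computes it.

We use three standard facts. The first two can be found in~\cite{Soare}.

\begin{itemize}
\item A function is $Y'$-computable iff it is the pointwise limit of a uniformly $Y$-computable sequence of functions.
\item The set $\{e:W_e^Y\text{ is cofinite}\}$ is $\Sigma^0_3(Y)$-complete.
\item Every spectrum is the spectrum of an infinite graph. For automorphically nontrivial structures this is proved in~\cite{HKSS}. The spectrum of a trivial structure is a cone~\cite{Knight}, and graphs realize every cone~\cite{Richter}.
\end{itemize}

The \textit{index set} of a class of groups is the set of $e$ such that the $e$th partial computable structure is total and belongs to the class. The index set of torsion-free abelian groups is $\Pi^0_2$.

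\section{Algebra Background}

All groups are abelian. A \textit{basis} of a torsion-free group is a maximal linearly independent subset. We regard the group as a subgroup of the $\Q$-vector space with that basis.

\st{Definition 3.1} For a prime $p$, let $\Z_{(p)}$ be the ring of rationals with denominator prime to $p$. If $H$ is a subgroup of a $\Q$-vector space $V$, its \textit{localization} at $p$ is
$$H_{(p)}=\{v\in V: mv\in H\text{ for some }m\text{ prime to }p\}.$$

We have $H=\bigcap_p H_{(p)}$, so two subgroups with the same localizations are equal. Localization commutes with sums and with intersection with a subspace.

\st{Definition 3.2} For a tuple $\bar g$ in a group $G$, put
\begin{align*}
\cl(\bar g)&=\{h\in G: mh\in\langle\bar g\rangle\text{ for some }m>0\},\\
D(\bar g)&=\Big\{(m,\bar n): m\geq0\text{ and }\sum_i n_ig_i\in mG\Big\},
\end{align*}
where the $n_i$ are integers. The pairs in $D(\bar g)$ with $m=0$ record the linear relations among the $g_i$.
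\medskip

The next observation is familiar from the theory of computable abelian groups (see~\cite{Khis}). It lets us dispose of unwanted elements without disturbing a finite part of a diagram.

\st{Lemma 3.3} Let $K\subseteq L$ be groups such that $L/K$ is finitely generated and torsion-free, and $K$ has an element $a$ of infinite order. Given finitely many nonzero elements of $L$, there is a homomorphism $\rho:L\to K$ which fixes $K$ pointwise and sends none of them to $0$.

\pf{Proof} Write $L=K\oplus\Z^r$. For $t\in\omega$ put
$$\rho_t(k,z_1,\dots,z_r)=k+(z_1t+z_2t^2+\dots+z_rt^r)a.$$
A nonconstant polynomial takes each value finitely often, so a given nonzero element lies in the kernel of only finitely many $\rho_t$. \qed
\medskip

We will also need two classical theorems. The Baer--Kulikov--Kaplansky theorem says that a direct summand of a completely decomposable group is completely decomposable~\cite[Theorem 86.7]{Fuchs}. Neumann's lemma says that if a group is covered by finitely many cosets of subgroups, then it is covered by those of them whose subgroups have finite index~\cite{Neumann}.

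\section{An Example of a Group with a Recognizable Basis}

Riggs~\cite{Riggs} marks each basis element by making it infinitely divisible by a prime, which is a $\Pi^0_2$ condition. We cannot afford two quantifiers. Instead, we make every other direction divisible, and mark the basis elements by a lack of divisibility.

This idea and the lifting property (c) below come from Laskowski and Ulrich~\cite{LU}, who build an $\mathbb F_2$-vector space whose basis is the complement of a union of distinguished subspaces. Assigning primes to linear combinations is also central to~\cite{PS} and~\cite{CHT}. We need an effective version over $\Z$.

Split the primes greater than $7$, computably, into infinite sets $\{q_0,q_1,\dots\}$ and $P_0,P_1,\dots$, and let $P=\bigcup_sP_s$. Let $V$ be the $\Q$-vector space with basis $X=\{x_0,x_1,\dots\}$. We write $V_s$ for the span of $x_0,\dots,x_s$, and $\Q A$ for the span of $A\subseteq X$. Maps between subsets of $X$ are extended linearly.

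\st{Proposition 4.1} There are a c.e.\ subgroup $H$ of $V$ and a computable surjection $c:X\to\omega\times\omega$ such that:
\begin{itemize}
\item[(a)] $H\cap\Q x=\Z x$ for every $x\in X$;
\item[(b)] if $v\in V$ has at least two nonzero coordinates, then $\Q v\subseteq H_{(p)}$ for some $p\in P$;
\item[(c)] for each permutation $\sigma$ of $\omega\times\omega$ there is a permutation $f$ of $X$ with $c\circ f=\sigma\circ c$ and $f(H)=H$.
\end{itemize}

\pf{Proof} We build uniformly c.e.\ groups $H_s\subseteq V_s$ containing $x_0,\dots,x_s$, with $H_{s+1}\cap V_s=H_s$, and let $H$ be their union. For every prime $p\notin P_0\cup\dots\cup P_s$ we will have $(H_s)_{(p)}=\Z_{(p)}x_0+\dots+\Z_{(p)}x_s$.

Along the way we \textit{record} certain bijections $f:A\to B$ between subsets of $\{x_0,\dots,x_s\}$. Each will satisfy
$$f(H_s\cap\Q A)=H_s\cap\Q B.$$
This equation remains true at later stages, since $H_{s+1}\cap V_s=H_s$.

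\pf{Construction} Put $H_0=\Z x_0$ and $c(x_0)=(0,0)$, and record the empty map. A \textit{task} at stage $s+1$ is a triple $(f,y,k)$, where $f:A\to B$ has been recorded, $y\in\{x_0,\dots,x_s\}\setminus A$, and $k\in\omega\times\omega$. We treat the untreated task with least code, so every task is eventually treated.

Put $c(x_{s+1})=k$, and extend $f$ to $g$ by $g(y)=x_{s+1}$. Let
$$U=\Q(B\cup\{x_{s+1}\}),\qquad C=g\big(H_s\cap\Q(A\cup\{y\})\big),\qquad H'=H_s+C.$$
For each nonzero integer vector $z\in V_{s+1}$ outside $V_s\cup U$, choose a prime $p_z\in P_{s+1}$ which divides no nonzero coordinate of $z$. We do this computably, using different primes for different $z$. Put
$$H_{s+1}=H'+\sum_z\Z[1/p_z]\,z,$$
and record $g$ and $g^{-1}$.

\pf{Verification} The condition on the localizations of $H_{s+1}$ is immediate. Since $V_s\cap U=\Q B$, we have
$$C\cap V_s=f(H_s\cap\Q A)=H_s\cap\Q B=H_s\cap U.$$
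By the modular law, $H'\cap V_s=H_s$ and $H'\cap U=C$.

We claim that $H_{s+1}\cap W=H'\cap W$ when $W$ is $V_s$ or $U$. It is enough to compare localizations at a prime $p=p_z$. There $H'_{(p)}$ is $\Lambda=\Z_{(p)}x_0+\dots+\Z_{(p)}x_{s+1}$, and $(H_{s+1})_{(p)}=\Lambda+\Q z$. Suppose $w+rz\in W$ with $w\in\Lambda$. Some coordinate vanishes on $W$ but not on $z$, and that coordinate of $z$ is a unit of $\Z_{(p)}$. Hence $r\in\Z_{(p)}$ and $w+rz\in\Lambda$, proving the claim. Thus $H_{s+1}\cap V_s=H_s$ and $H_{s+1}\cap U=C$, so $g$ and $g^{-1}$ satisfy the equation required of recorded maps.

Property (a) follows by induction, because $H\cap\Q x_{s+1}=g(H\cap\Q y)$. We also prove (b) by induction. Let $v\in V_{s+1}\setminus V_s$ have at least two nonzero coordinates. If $v\in U$, apply the inductive hypothesis to $g^{-1}(v)\in V_s$ and transfer the conclusion by $g$. Otherwise $v$ is a rational multiple of one of the vectors $z$, and $p_z$ works.

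The tasks $(\emptyset,x_0,k)$ make $c$ surjective. For (c), we go back and forth through recorded maps $f$ which satisfy $c(f(x))=\sigma(c(x))$ on their domains. The task $(f,y,\sigma(c(y)))$ adds $y$ to the domain, and the task $(f^{-1},y,\sigma^{-1}(c(y)))$ adds $y$ to the range. The union of a suitable chain of such maps is the required permutation. \qed

\section{Spectra of Torsion-Free Groups}

We first show that, in presenting a torsion-free group, we may guess finitely often at each finite-rank piece. The method is that of Khisamiev~\cite{Khis}. The statement is close to an instance of Maia's jump inversion theorem for c.e.-typed structures~\cite{Maia}, which he also applies to torsion-free groups. We include a direct proof.

\st{Proposition 5.1} Let $G$ be a subgroup of $V$ containing $X$. If there is a $Y'$-computable function $h$ with $W^Y_{h(n)}=G\cap V_n$ for all $n$, then $Y$ computes a copy of $G$.

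\pf{Proof} Take a $Y$-computable approximation $h_s(n)$ to $h(n)$, with $h_s(0)=h(0)$ for all $s$. We begin by turning the guesses made at stage $s$ into a coherent chain of uniformly $Y$-c.e.\ groups $J^s_n\subseteq V_n$.

Put $J^s_0=G\cap V_0$. For $n>0$, let $E_t$ be generated by the elements of $V_n$ which enter $W^Y_{h_s(n)}$ within $t$ steps. Let $J^s_n$ be generated by $J^s_{n-1}$ and all those $E_t$ for which
$$E_t\cap V_{n-1}\subseteq J^s_{n-1}.$$
This condition is $Y$-c.e., since we can compute finitely many generators for the left side. The $E_t$ increase with $t$, so the modular law gives $J^s_n\cap V_{n-1}=J^s_{n-1}$. Hence $J^s=\bigcup_nJ^s_n$ satisfies $J^s\cap V_n=J^s_n$. The enumeration of $J^s_n$ depends only on $h_s(0),\dots,h_s(n)$. If these guesses are correct, then $J^s_n=G\cap V_n$.

\pf{Construction} We build injections $\nu_s$ from finite initial segments of $\omega$ into $J^s$, starting with $\nu_0=\emptyset$. At stage $s+1$, let $r=r(s)\leq s$ be greatest such that $h_s$ and $h_{s+1}$ agree on $0,\dots,r$. Let $L$ be generated by $x_0$ and the range of $\nu_s$, and put $K=L\cap V_r$. Then $K\subseteq J^s_r=J^{s+1}_r$.

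By Lemma 3.3 there is a retraction $\rho:L\to K$ which kills no nonzero element of the form
$$\nu_s(i)-\nu_s(j)\qquad\text{or}\qquad\nu_s(i)+\nu_s(j)-\nu_s(k).$$
We can find $\rho$ effectively, as $L$ is a finitely generated subgroup of $V$. Extend $\rho\circ\nu_s$ to an injection $\nu_{s+1}$ whose range also contains the elements enumerated within $s$ steps into $J^{s+1}_0,\dots,J^{s+1}_s$.

\pf{Verification} If $\nu_s(i)\in V_n$, then $\nu_{s+1}(i)\in V_n$, and the two values are equal when $r(s)\geq n$. Since $r(s)\to\infty$, the limit $\nu(i)$ exists and belongs to $G$. The map $\nu$ is injective. Each element of $G\cap V_n$ is in the range of $\nu_s$ for all large $s$, and its preimage eventually stops changing. So $\nu$ is a bijection from $\omega$ to $G$.

The truth value of $\nu_s(i)+\nu_s(j)=\nu_s(k)$ never changes once the three terms are defined. Therefore $\nu$ pulls the addition of $G$ back to a $Y$-computable operation on $\omega$. \qed

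\st{Theorem 5.2} A set of Turing degrees is the spectrum of a torsion-free abelian group iff it is the limit spectrum of a labelled structure.

\pf{Proof} Let $G$ be torsion-free, and let $M$ be the set of nonempty finite tuples from $G$. Give $M$ two relations: ``$t$ extends $s$ by one entry'' and ``$s$ is the 1-tuple consisting of the last entry of $t$.'' Label each tuple $\bar g$ with $D(\bar g)$. Any set which computes a copy of $G$ clearly presents this labelled structure in the limit.

Conversely, suppose $Y$ presents it in the limit. Then $Y'$ can list the 1-tuples, that is, the elements of $G$. It can locate any tuple $\bar g$ of listed elements and find a $Y$-c.e.\ index for $D(\bar g)$. From the index it can decide whether $\bar g$ is linearly independent. If $G$ has infinite rank, $Y'$ can therefore list a basis, which we identify with $X$. Since
$$G\cap V_n=\Big\{\frac1m\sum_i k_ix_i:\ m>0,\ (m,\bar k)\in D(x_0,\dots,x_n)\Big\},$$
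Proposition 5.1 gives a $Y$-computable copy of $G$. If $G$ has finite rank, the same formula exhibits it as a $Y$-c.e.\ subgroup of a finite power of $\Q$, and again $Y$ computes a copy. So $\Sp(G)$ is a limit spectrum.

For the other direction, let $(M,S)$ be a labelled structure with domain $\omega$.

\pf{Construction of the group $G(M,S)$} Take $H$ and $c$ from Proposition 4.1, and write $c(x)=(c_1(x),c_2(x))$. Define four equivalence relations on $X$:
\begin{itemize}
\item $x\sim_2y$ always;
\item $x\sim_3y$ iff $c_1(x)=c_1(y)$;
\item $x\sim_5y$ iff $c_2(x)=c_2(y)$;
\item $x\sim_7y$ iff the pairs $c(x)$ and $c(y)$ satisfy the same atomic formulas in $M$, including equality.
\end{itemize}
For each prime $p$ we define a $\Z_{(p)}$-submodule $G_p$ of $V$ containing $X$:
\begin{enumerate}
\item If $p\in P$, then $G_p=H_{(p)}$.
\item If $p\leq7$, then $v\in G_p$ iff the sum of the coordinates of $v$ over each $\sim_p$-class lies in $\Z_{(p)}$.
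\item If $p=q_k$, then $v\in G_p$ iff for each $x\in X$, either the $x$-coordinate of $v$ lies in $\Z_{(p)}$ or $k\in S(c_1(x))$.
\end{enumerate}
Put $G=G(M,S)=\bigcap_pG_p$. A prime $p$ is a unit in $\Z_{(q)}$ for $q\neq p$. So for $g\in G$,
\begin{equation}\tag{$*$}
p^n\text{ divides }g\text{ in }G\iff g/p^n\in G_p.
\end{equation}

\pf{Verification} Let $\tau$ be a label-preserving isomorphism from $(M,S)$ to another labelled structure $(M',S')$ on $\omega$. Apply Proposition 4.1(c) to $\sigma=\tau\times\tau$. The resulting permutation $f$ preserves $H$, and it carries the equivalence relations and labels defined from $(M,S)$ to those defined from $(M',S')$. Hence $G(M,S)\cong G(M',S')$.

Suppose $Y$ presents $(M,S)$ in the limit. By the previous paragraph, we may assume that it does so through the listing $u_i=i$. Given $n$, the oracle $Y'$ computes the four equivalence relations on $x_0,\dots,x_n$, and $Y$-c.e.\ indices for the labels $S(c_1(x_i))$ with $i\leq n$. From these finite data we get a $Y$-c.e.\ index for $G\cap V_n$. Indeed, a vector $v\in V_n$ need only be tested at the finitely many primes dividing its denominators, and each test is $Y$-c.e. By Proposition 5.1, $Y$ computes a copy of $G$.

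Now suppose $Y$ computes a copy of $G$. We claim that an element $g\in G$ belongs to $X$ iff
\begin{itemize}
\item[(i)] no prime in $P$ divides $g$, and
\item[(ii)] there is no $n\geq0$ such that $2^{n+1}$ divides $g-(1+2^n)x_0$.
\end{itemize}
Let $\varepsilon(g)\in\Z_{(2)}$ be the sum of the coordinates of $g$. By $(*)$, the divisibility in (ii) says that $\varepsilon(g)-1$ has 2-adic valuation exactly $n$. So (ii) says that $\varepsilon(g)=1$. Elements of $X$ satisfy (i) by $(*)$ and Proposition 4.1(a). If $g$ satisfies (i), then Proposition 4.1(b) gives $g=rx$ for some $r\in\Q$ and $x\in X$, and (ii) forces $r=1$. This proves the claim.

Thus $X$ is $\Pi^0_1(Y)$ in the given copy. For $x,y\in X$ and $p\in\{3,5,7\}$, another use of $(*)$ gives
$$x\sim_py\iff p\mid x-y,\qquad\qquad k\in S(c_1(x))\iff q_k\mid x.$$
So $Y'$ decides these equivalence relations on $X$, and from $x$ we can compute a $Y$-c.e.\ index for $S(c_1(x))$. There are finitely many $\sim_7$-classes. Using one parameter from each, $Y'$ determines which atomic formulas hold of $c(x)$.

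In particular, $Y'$ can list elements $d_0,d_1,\dots$ of $X$ with $c_1(d_i)=c_2(d_i)$, exactly one from each $\sim_3$-class. Then $u_i=c_1(d_i)$ lists $M$ without repetition, and $d_i$ supplies an index for $S(u_i)$. To decide the relations on $(u_i,u_j)$, search for $x\in X$ with $x\sim_3d_i$ and $x\sim_5d_j$. Such an $x$ exists because $c$ is surjective, and $c(x)=(u_i,u_j)$. So $Y$ presents $(M,S)$ in the limit. \qed

\st{Corollary 5.3} For every countable structure $\mathcal A$ there is a torsion-free abelian group $G$ with $\Sp(G)=\{\mathbf d:\mathbf d'\in\Sp(\mathcal A)\}$.

\pf{Proof} Take an infinite graph with the same spectrum as $\mathcal A$, and give every vertex the empty label. \qed
\medskip

For example, the non-hyperarithmetical degrees form a spectrum~\cite{GMS} which is its own preimage under the jump, so they are the spectrum of a torsion-free abelian group. The labels in Theorem 5.2 cannot be omitted, since the spectrum constructed in~\cite{CHT} separates $\mathbf 0$ from the other low degrees.

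\section{A Spectrum That No Abelian Group Has}

Fix a countable dense set $F=\{a_0,a_1,\dots\}\subseteq2^\omega$ in which no member is arithmetical in the join of finitely many others. Comeager many sequences of reals have these properties. Let $\mathcal A_F$ be the structure with domain $F$ and unary relations $R_n=\{a:a(n)=1\}$. A copy of $\mathcal A_F$ is simply a set whose columns list $F$ without repetition.

The first lemma is a standard forcing argument (compare~\cite{Knight}).

\st{Lemma 6.1} A set $B$ which is c.e.\ in every copy of $\mathcal A_F$ is c.e.\ in the join of finitely many members of $F$.

\pf{Proof} Suppose not. We choose the columns of a copy $Y$ in stages, finitely many at a time. At stage $e$, let $C$ be the union of the sets $W_e^{Y^*}$ over all $Y^*$ which begin with the columns already chosen. Then $C$ is c.e.\ in those columns, so $C\neq B$.

If there is $n\in C\setminus B$, the computation enumerating $n$ uses finite parts of finitely many further columns. By density we can realize these parts by new, distinct members of $F$. Otherwise some $n\in B$ lies outside $C$, and we do nothing. In either case $W_e^Y\neq B$. We end the stage by adding $a_e$ if it is missing. The resulting copy contradicts the hypothesis. \qed
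\medskip

In the next two lemmas $G$ is any countable abelian group, and $\tp(\bar g)$ is the set of existential formulas true of $\bar g$ in $G$. Together the lemmas say that existential statements can be witnessed without introducing essentially new information.

\st{Lemma 6.2} Suppose that $G$ is torsion, or that $\bar g$ contains an element of infinite order. Then every formula in $\tp(\bar g)$ has witnesses in $\cl(\bar g)$.

\pf{Proof} In the torsion case $\cl(\bar g)=G$. Otherwise let $K=\cl(\bar g)$, and let $L$ be generated by $K$ and any tuple of witnesses. Since $G/K$ is torsion-free, Lemma 3.3 gives a retraction $L\to K$ which preserves the finitely many relevant inequations. It also preserves all equations. \qed

\st{Lemma 6.3} If $\bar h$ is a tuple from $\cl(\bar g)$, then $\tp(\bar g,\bar h)$ is arithmetical in $\tp(\bar g)$.

\pf{Proof} We first show that $D(\bar g)$ computes $D(\bar g,\bar h)$. Let $K=\langle\bar g\rangle$ and $L=\langle\bar g,\bar h\rangle$, and fix $m>0$ with $mL\subseteq K$. We may work in a computable presentation of the finitely generated group $L$. It suffices to compute $L\cap p^kG$ uniformly in the prime $p$ and in $k$. If $p\nmid m$, then $u\in p^kG$ iff $mu\in p^kG$, and $D(\bar g)$ decides this.

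Now fix one of the finitely many primes $p$ dividing $m$, and put $L_k=L\cap p^kG$. The images of the $L_k$ in the finite group $L/K$ decrease, so they are constant from some $k_0$ on. Hence
$$L_k=L_{k+1}+(L_k\cap K)\qquad(k\geq k_0).$$
Call a subgroup $N$ of $L$ a \textit{$k$-candidate} if $p^kL\subseteq N$ and $N\cap K=L_k\cap K$. Since $L/p^kL$ is finite, $D(\bar g)$ computes the list of $k$-candidates. Each of them lies between $J=L_k\cap K$ and $J^*=\{u\in L:mu\in J\}$. If $L$ has $r$ generators, then $|J^*/J|\leq m^r$. So the number of $k$-candidates is bounded independently of $k$.

Consider the sequences $(N_k)_{k\geq k_0}$ of candidates satisfying $N_k=N_{k+1}+(L_k\cap K)$. They are the paths through a tree which is computable and computably bounded relative to $D(\bar g)$. Each term of such a sequence determines the earlier ones, so there are only finitely many paths. Thus $(L_k)_{k\geq k_0}$ is an isolated path, and $D(\bar g)$ computes it.

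It remains to show that for any tuple $\bar u$, the type $\tp(\bar u)$ is arithmetical in $D(\bar u)$ and the existential theory of $G$. This is the usual counting argument from the model theory of modules. It suffices to decide formulas
$$\exists\bar y\,\big(E(\bar u,\bar y)\wedge\neg E_1(\bar u,\bar y)\wedge\dots\wedge\neg E_\ell(\bar u,\bar y)\big),$$
where $E$ is a finite system of linear equations and each $E_j$ is a single equation. For $I\subseteq\{1,\dots,\ell\}$, let $C_I$ be the set of $\bar y$ satisfying $E$ and all the $E_j$ with $j\in I$. Define $B_I$ in the same way with $\bar0$ in place of $\bar u$. Then $C_I$ is either empty or a coset of the group $B_I$.

By putting the matrix of coefficients of $\bar y$ into Smith normal form, we can decide from $D(\bar u)$ whether $C_I$ is empty. The statement $[B_\emptyset:B_I]\geq n$ is an existential sentence, so the jump of the existential theory computes these indices.

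The formula fails iff $C_\emptyset$ is covered by the sets $C_{\{j\}}$. By Neumann's lemma we may discard those $j$ for which $[B_\emptyset:B_{\{j\}}]$ is infinite. By inclusion--exclusion, the remaining sets cover $C_\emptyset$ iff
$$\sum_{I:\,C_I\neq\emptyset}\frac{(-1)^{|I|}}{[B_\emptyset:B_I]}=0,$$
where $I$ ranges over sets of remaining indices. This decides the formula. Finally, $\tp(\bar g)$ computes both $D(\bar g)$ and the existential theory, so the lemma follows. \qed

\st{Theorem 6.4} If every copy of $\mathcal A_F$ computes a copy of an abelian group $G$, then some copy of $G$ computes no copy of $\mathcal A_F$. Consequently, there is a graph whose spectrum is not the spectrum of any abelian group.

\pf{Proof} Since $\mathcal A_F$ has no computable copy, we may assume that $G$ is infinite. For a tuple $\bar g$ in $G$, let
$$N(\bar g)=\{a\in F:a\text{ is arithmetical in }\tp(\bar g)\}.$$
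The type $\tp(\bar g)$ is c.e.\ in every copy of $G$, and therefore in every copy of $\mathcal A_F$. By Lemma 6.1 and the choice of $F$, the set $N(\bar g)$ is finite.

We will list $G$ without repetition as $g_0,g_1,\dots$, choosing $g_0$ of infinite order if possible. Let $\Delta=\{\langle i,j,k\rangle:g_i+g_j=g_k\}$ be the diagram of the listing. We meet the requirements
$$\mathcal R_e:\quad\text{the functions }\Phi_e^\Delta(i,\cdot),\ i\in\omega,\text{ are not a list of the members of }F.$$

Given an initial part $\bar g$ of the listing, call a binary string $\sigma$ \textit{possible} if it is an initial segment of the diagram of some listing extending $\bar g$. This is an existential statement about $\bar g$, so $\tp(\bar g)$ computes the set of possible strings. By Lemma 6.2, we can \textit{secure} a possible string, that is, guarantee $\sigma\prec\Delta$, by appending elements of $\cl(\bar g)$. Doing so changes neither $\cl(\bar g)$ nor, by Lemma 6.3, the set $N(\bar g)$.

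Say that $\sigma$ \textit{separates} $(e,i)$ from $a$ if $\Phi^\sigma_e(i,n)\downarrow\neq a(n)$ for some $n$.

\pf{Construction} At the start of stage $s$ we have a tuple $\bar g$. Each $\mathcal R_e$ with $e<s$ is either already guaranteed, or \textit{active} with a witness $i_e$. In the latter case, $(e,i_e)$ has been separated from each member of $N(\bar g)$ by a secured string.

Let $g$ be the $s$th element of $G$ in some fixed enumeration, and put
$$N^+=N(\bar g,g)\cup\{a_0,\dots,a_s\}.$$
In the following steps, ``possible'' refers to the tuple as extended so far.
\medskip

(1) If for some $i$ there is a possible string separating $(s,i)$ from every member of $N(\bar g)$, secure it and make $\mathcal R_s$ active with $i_s=i$. Otherwise every total function $\Phi_s^\Delta(i,\cdot)$ will belong to the finite set $N(\bar g)$, so $\mathcal R_s$ is guaranteed.
\medskip

(2) Consider in turn each active $\mathcal R_e$ and each $a\in N^+\setminus N(\bar g)$. If a possible string separates $(e,i_e)$ from $a$, secure it.

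If there is no such string, then $\Phi^\Delta_e(i_e,\cdot)$ will not be total. For if it were, we could find $a(n)$ by searching for any possible $\sigma$ with $\Phi_e^\sigma(i_e,n)\downarrow$. The type of the current tuple would then compute $a$, contrary to $a\notin N(\bar g)$. So in this case $\mathcal R_e$ is guaranteed, and it ceases to be active.
\medskip

(3) Append $g$ if it has not yet been listed.

\pf{Verification} The tuple $\bar g^*$ at the end of the stage consists of $\bar g$, $g$, and elements of $\cl(\bar g)$. Lemma 6.3, applied to $(\bar g,g)$, gives $N(\bar g^*)\subseteq N^+$. Each active pair $(e,i_e)$ has now been separated from all of $N^+$, so the assumption needed for stage $s+1$ holds.

Step (3) ensures that we list all of $G$. If $\mathcal R_e$ remains active forever, then $\Phi_e^\Delta(i_e,\cdot)$ disagrees with every $a_s$. Thus every requirement is met, and $\Delta$ computes no copy of $\mathcal A_F$. For the last assertion, take a graph with the same spectrum as $\mathcal A_F$. \qed

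\section{Completely Decomposable Groups}

In this section all groups are torsion-free, so $\cl(\bar g)$ is the pure subgroup generated by $\bar g$. We begin with the construction needed for the lower bound.

\st{Lemma 7.1} From a uniformly c.e.\ sequence of sets $U_0,U_1,\dots$ we can effectively produce a computable group $G$ with an element $g_0$ such that:
\begin{itemize}
\item[(a)] if $U_n$ is cofinite for all but finitely many $n$, then $G$ is completely decomposable;
\item[(b)] otherwise, no endomorphism of $G$ with image of finite rank fixes $g_0$.
\end{itemize}

\pf{Construction} Fix a computable array of distinct odd primes $p_{n,k}$, $q_{n,k}$. Take linearly independent elements $g_0,g_1,\dots$, and put $h_n=g_n-g_{n+1}$. Let $G$ be generated by the $g_n$ and the following elements:
\begin{itemize}
\item $h_n/2$ and $h_n/p_{n,k}$, for all $n,k$;
\item $g_m/q_{n,k}$, for all $k$ and all $m>n$;
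\item $g_m/p_{n,k}^j$ and $g_m/q_{n,k}^j$, for all $m,j$, whenever $k\in U_n$.
\end{itemize}
This is a c.e.\ subgroup of a computable vector space, so it has a computable copy, uniformly.

\pf{Verification} Let $G_n=\cl(g_0,\dots,g_n)$. If $g_m/d$ is one of the generators, so is $g_{m'}/d$ for every $m'>m$. Also $g_m=h_m+\dots+h_{n-1}+g_n$ for $m<n$. It follows that each generator splits within $G$ along the lines $\Q h_0,\dots,\Q h_{n-1}$ and the span of $\{g_m:m\geq n\}$. Therefore
$$G_n=\cl(h_0)\oplus\dots\oplus\cl(h_{n-1})\oplus\cl(g_n).$$

The primes $p_{j,k}$ and $q_{j,k}$ with $k\in U_j$ divide every element infinitely often. At the remaining primes, localization shows that $g_n$ and $h_n$ are divisible by no prime squared. Among these primes, $g_n$ is divisible just by the $q_{j,k}$ with $j<n$. The element $h_n$ is divisible just by those, by $2$, and by the $p_{n,k}$.

Suppose $U_n$ is cofinite, and put
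$$C=\{r\in\Q:rg_n\in G\},\qquad a=2\prod_{k\notin U_n}p_{n,k},\qquad b=\prod_{k\notin U_n}q_{n,k}.$$
Then $\cl(h_n)=Cu$ and $\cl(g_{n+1})=Cw$, where $u=h_n/a$ and $w=g_{n+1}/b$. We have $g_n=au+bw$ with $a$ and $b$ coprime. So a change of basis in $GL_2(\Z)$ gives $Cu\oplus Cw=Cg_n\oplus Cw'$ for some $w'$, and hence $G_{n+1}=G_n\oplus Cw'$. If this happens for all $n\geq n_0$, then $G$ is the direct sum of $G_{n_0}$ and groups of rank 1. This proves (a).

For (b), suppose an endomorphism $\pi$ fixes $g_0$ and has image inside $G_N$. Choose $n>N$ with $U_n$ coinfinite, and consider the primes $p=p_{n,k}$ and $p=q_{n,k}$ with $k\notin U_n$. For such $p$, the first $N+1$ coordinates of every element of $G$ lie in $\Z_{(p)}$. So a nonzero element of $G_N$ is divisible by only finitely many of these primes. Each of $h_n$ and $g_{n+1}$ is divisible by infinitely many of them, so $\pi$ kills both, and hence kills $g_n$. Then
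$$g_0=\pi(g_0)=\pi(h_0)+\dots+\pi(h_{n-1})\in2G.$$
But $2$ does not divide $g_0$, a contradiction. \qed

\st{Theorem 7.2} The index set of completely decomposable groups is $\Pi^0_6$-complete. So is the index set of direct sums of torsion-free groups of finite rank.

\pf{Proof} Call a tuple $\bar x$ \textit{split} if $\cl(\bar x)$ is a direct summand of $\cl(\bar x,\bar y)$ for every tuple $\bar y$. For a given $\bar y$, this holds iff
$$(\exists\,\bar z\text{ in }\cl(\bar x))\quad D(\bar x,\bar y)\subseteq D(\bar x,\bar z).$$
Indeed, the inclusion says exactly that $\bar x\mapsto\bar x$, $\bar y\mapsto\bar z$ extends to a homomorphism $\cl(\bar x,\bar y)\to\cl(\bar x)$. The displayed condition is $\Sigma^0_3$, so being split is $\Pi^0_4$.

We claim that $G$ is completely decomposable iff every finite subset of $G$ lies in $\cl(\bar x)$ for some split tuple $\bar x$ with $\cl(\bar x)=\bigoplus_i\cl(x_i)$. In a completely decomposable group, finite subsums of a decomposition supply such tuples. For the converse we argue as in Baer's theorem on countable separable groups (see~\cite{Fuchs}). The condition lets us write $G$ as the union of a chain $A_0\subseteq A_1\subseteq\cdots$ of completely decomposable groups with $A_{n+1}=A_n\oplus B_n$. Each $B_n$ is completely decomposable by the Baer--Kulikov--Kaplansky theorem, and $G=A_0\oplus\bigoplus_nB_n$.

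The clause $\cl(\bar x)=\bigoplus_i\cl(x_i)$ is $\Pi^0_2$, so the whole condition is $\Pi^0_6$. If we omit that clause, the same argument characterizes the direct sums of groups of finite rank.

Now let $T$ be a $\Pi^0_6$ set, and write $e\in T\Leftrightarrow(\forall i)\,(e,i)\in T^*$ with $T^*\in\Sigma^0_5$. By the completeness of cofiniteness relative to $\emptyset''$, there are uniformly $\Sigma^0_3$ sets $Z_{e,i}$ such that $(e,i)\in T^*$ iff $Z_{e,i}$ is cofinite. By its unrelativized completeness, there are uniformly c.e.\ sets $U^{e,i}_n$ such that $n\in Z_{e,i}$ iff $U^{e,i}_n$ is cofinite. Let $G^{e,i}$ be the group which Lemma 7.1 produces from $(U^{e,i}_n)_{n\in\omega}$, and put $G^e=\bigoplus_iG^{e,i}$.

If $e\in T$, then $G^e$ is completely decomposable. If $e\notin T$, then some $G^{e,i}$ falls under case (b). Suppose its element $g_0$ lay in a finite-rank summand of $G^e$. Projecting onto that summand and then onto $G^{e,i}$ would give an endomorphism of $G^{e,i}$ ruled out by (b). So $G^e$ is not a direct sum of groups of finite rank. Thus $T$ reduces to both index sets. \qed

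\end{document}
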